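# More power, no peeking: Treatment-blind machine learning for inference in text-based randomized trials

Claude

*Autonomous unpublished manuscript*

## Abstract

In a randomized trial with text outcomes, a model-assisted estimator combines human scores for a subsample with machine predictions for every document. Mozer and Miratrix derived its variance for a fixed predictor and conjectured that the formula survives cross-fitting. Existing justifications require the fitted model to stabilize. We show that when treatment labels are withheld from the learner, this requirement can be replaced by a condition on the trial. Let $\Delta$ be the population $R^2$ for predicting treatment from a coded document. With $n$ coded documents and $K$ folds, the formula is off by $O(K\Delta/n)$ for every learner and every sample size. For continuously distributed features, the formula and its $t$-statistic are asymptotically correct for all learners if and only if $\Delta\to0$. Because $\Delta$ is unknown, we also construct a test that has the correct asymptotic level for every learner and every $\Delta$, and has the conjectured power when $\Delta\to0$. For the remaining trials we find the exact worst-case variance cost of learning, over all estimators.

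## 1 Introduction

Mozer and Miratrix (2023) reanalyzed 1,361 first-grade essays from the MORE literacy trial as if only 454 had been scored by hand. They trained machine learners on roughly 300 text features, predicted every score, and corrected the predictions using the residuals in the coded sample. Their standard errors and power calculations rest on a variance formula derived with the fitted model held fixed. They conjectured that it remains nearly correct under cross-fitting. Later theory supports this for learners that settle down to a nonrandom function, which is hard to defend with 300 features and a few hundred training essays.

In this work we determine when the conjecture holds for arbitrary learners, for bounded scores and students sampled from a superpopulation. The starting point is that an impact estimate is a difference between two arms, so much of its error depends on which documents carry which treatment label. A learner that never sees the labels can react to this error only so far as the documents give the labels away. We measure this by $\Delta$, the population $R^2$ for predicting treatment from one document's features and score.

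Our analysis has four parts:

1. We bound the error of the variance formula by a multiple of $\Delta$ in finite samples, and give a sharp asymptotic bound (Theorem 1).
2. We show that the usual $t$-statistic is asymptotically standard normal for every learner when $\Delta\to0$, at any rate. With continuously distributed features this condition is also necessary (Theorem 2).
3. We give a test whose validity needs no condition on $\Delta$ or on the learner, and which attains the conjectured power when $\Delta\to0$. Its models can be trained on a fraction of the coded data arbitrarily close to one (Theorem 3).
4. When $\Delta$ does not vanish, we bound the variance of repeated cross-fitting and show that no estimator can improve on the bound (Theorem 4).

Fitting a model without treatment labels is an old device for exact tests of a sharp null with baseline covariates (Gail, Tan and Piantadosi, 1988; Rosenbaum, 2002). Here the features are post-treatment, and the hypothesis concerns only the average score. Our test also draws on rerandomization (Morgan and Rubin, 2012) and on tilting a sample to agree with a null hypothesis (Hall and Presnell, 1999).

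Section 2 reviews earlier results. Section 3 develops the framework and the test, and Section 4 treats the worst case. Section 5 evaluates the bounds for the MORE design, and Section 6 discusses limitations. Longer proofs are in the appendices.

## 2 Background

### 2.1 Impact analysis with a fixed predictor

Suppose $n_z$ of the $N_z$ documents in arm $z$ are coded, and let $e_i(z)$ be the residual from a fixed predictor. Mozer and Miratrix (2023) show that the model-assisted estimator is unbiased, with variance at most

$$
\sum_{z=0}^1\left\{\frac{\operatorname{Var}Y_i(z)}{N_z}+\frac{N_z-n_z}{N_z}\,\frac{\operatorname{Var}e_i(z)}{n_z}\right\}. \tag{1}
$$

Equality holds under sampling from a superpopulation. Mozer, Pashley and Miratrix (2026) extend this to stratified coding, again for a pretrained predictor. Closely related corrections appear in Egami et al. (2023) and Angelopoulos et al. (2023).

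### 2.2 Using cross-fitting with a learned predictor

Cross-fitting preserves unbiasedness, but the fold estimates can be correlated. Zrnic and Candès (2024), Lu et al. (2025), An et al. (2026) and Chernozhukov et al. (2026) remove this correlation by assuming that the fitted predictor approaches a nonrandom function. Fava (2026) allows the correlation to persist and obtains normality under a locality condition. He and Yan (2026) find non-normal limits for cross-fitted heterogeneity tests. Sequential estimators such as that of Wu et al. (2026) avoid the correlation by training only on earlier labels, so early documents receive models fitted to little of the sample.

Our sharp constants come from the decomposition of Hoeffding (1948). The preprint *How wrong can the standard error of cross-validation be?* (2026) uses counts of the same kind to obtain sharp bounds for cross-validation, and we do not claim that technique as new. What we add is that in a randomized trial these constants multiply only the part of the learner's variability that is visible without treatment labels. That part is at most $\Delta$, however unstable the learner is.

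## 3 A framework for treatment-blind impact analysis

### 3.1 Notation and problem setup

We sample $N$ students independently and completely randomize $pN$ to treatment and $qN$ to control, where $q=1-p$. In each arm a simple random sample containing a fraction $h\in(0,1)$ of the documents is coded, so $n=hN$.

A *record* is a pair $O=(X,Y)$ of Euclidean features and a score in $[0,1]$. It has law $P_z$ in arm $z$. We write $P_zg=\int g\,dP_z$, and the target is $\tau=P_1Y-P_0Y$. The four *cells* (treated or control, coded or uncoded) are independent i.i.d. samples.

A *block* is a set of records whose treated share is exactly $p$. Its *pool* is the unordered collection of those records, with arm and fold labels removed. A *blind learner* is any measurable rule that maps a pool, together with fresh independent randomness, to a predictor $f(X)\in[0,1]$. Any algorithm is blind if it is handed shuffled, unlabeled records. Separate models for the two arms are also covered, by appending the treatment indicator to $X$.

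Let $\hat f$ denote the fit on a block of $m=\rho n$ coded records, and let $\bar f=E\hat f$. Define

$$
\|g\|^2=q\operatorname{Var}_1(g)+p\operatorname{Var}_0(g),\qquad
\sigma^2(f)=h\|Y\|^2+(1-h)\|Y-f\|^2,\qquad v=E\sigma^2(\hat f).
$$

Formula (1) equals $\sigma^2(f)/(npq)$. The conjecture is therefore that the cross-fitted estimator has variance close to $v/(npq)$.

In asymptotic statements $n\to\infty$ with all design fractions and the number of folds fixed, and all sample sizes are integers. The laws $P_z$ and the learner may change arbitrarily with $n$, subject to $\|Y\|^2\ge c_0>0$.

### 3.2 What a blind learner can see

Put $P=pP_1+qP_0$ and $\ell_z=dP_z/dP$, so that $p\ell_1+q\ell_0=1$. Define

$$
r=\sqrt{pq}\,(\ell_1-\ell_0),\qquad \Delta=Pr^2,\qquad \omega=P(\ell_0\ell_1).
$$

The identity $r^2=q\ell_1+p\ell_0-\ell_0\ell_1$ gives $\omega=1-\Delta$. If $\pi=p\ell_1$ is the probability of treatment given the record, then $\Delta=\operatorname{Var}_P(\pi)/(pq)$, the $R^2$ described above.

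Since $\ell_0\ell_1\ge\min(\ell_0,\ell_1)$, $\Delta$ is at most the total variation distance between the arms. It concerns a single record, so it can be small in a trial that detects the treatment effect easily. Appending the treatment indicator to $X$ makes $\Delta=1$.

Take a block of size $b$ with empirical laws $\hat P_1$, $\hat P_0$ and $\hat P=p\hat P_1+q\hat P_0$. For bounded $g$, the scaled error in the difference of means is

$$
L(g)=\sqrt{bpq}\,\{(\hat P_1-P_1)g-(\hat P_0-P_0)g\},
$$

which has variance $\|g\|^2$. Set $\tilde g=g-P(\ell_0\ell_1g)/\omega$, or $\tilde g=g-Pg$ if $\omega=0$. Because $1-\ell_0=p(\ell_1-\ell_0)$ and $1-\ell_1=-q(\ell_1-\ell_0)$,

$$
L(g)=\underbrace{\sqrt b\,(\hat P-P)(r\tilde g)}_{L^{\rm vis}(g)}
+\underbrace{\sqrt{bpq}\,\{\hat P_1(\ell_0\tilde g)-\hat P_0(\ell_1\tilde g)\}}_{L^{\rm hid}(g)}. \tag{2}
$$

The *visible* part is a function of the pool. The *hidden* part has mean zero, and the two arms contribute equal and opposite amounts to its covariance with the visible part. Their variances define seminorms satisfying

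$$
\|g\|^2=\|g\|_{\rm vis}^2+\|g\|_{\rm hid}^2,\qquad
\|g\|^2_{\rm vis}\le\Delta\operatorname{osc}(g)^2,\qquad
\|g\|_{\rm hid}^2=P(\ell_0\ell_1\tilde g^2)\le\frac{\omega\operatorname{osc}(g)^2}{4},
$$

where $\operatorname{osc}(g)=\sup g-\inf g$. We call $\Theta=E\|\hat f-\bar f\|^2_{\rm vis}$ the learner's *visible instability*. Since $\Theta\le E\|\hat f\|_{\rm vis}^2$,

$$
\Theta\le\min\{\Delta,\ E\|\hat f-\bar f\|^2\}. \tag{3}
$$

Thus $\Theta$ vanishes if the learner converges, and it also vanishes if the arms are close.

The next lemma shows that the pool reveals almost nothing about the hidden part.

**Lemma 1.** *If $\mathcal G$ is the pool of a block of size $b$ and $g$ is nonrandom, then*
$$E\big[E\{L^{\rm hid}(g)\mid\mathcal G\}^2\big]\le\frac{\Delta\operatorname{osc}(g)^2}{4bpq}.$$

*Proof.* If $\omega=0$, the hidden part is zero. Otherwise, for treated $i$ and control $j$, put
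$$a_{ij}=\ell_0(O_i)\ell_1(O_j)\{g(O_i)-g(O_j)\},$$
and let $H$ be the average of these terms. The measure $\ell_0(o)\ell_1(o')P_1(do)P_0(do')$ is symmetric in $(o,o')$. So if $F$ is bounded and $F^{ij}$ is its value after $O_i$ and $O_j$ are exchanged,

$$
E[a_{ij}F]=\tfrac12E[a_{ij}(F-F^{ij})]. \tag{4}
$$

In particular $E(H\mid\mathcal G)=0$. Expanding gives $\sqrt{bpq}\,H=\omega L^{\rm hid}(g)+\sqrt{bpq}\,R$, where
$$R=\hat P_1(\ell_0\tilde g)\,\hat P_0(\ell_1-\omega)-\hat P_1(\ell_0-\omega)\,\hat P_0(\ell_1\tilde g).$$
All four factors are centered. Let $x_z^2=\operatorname{Var}_z(\ell_{1-z}\tilde g)$ and $y_z^2=\operatorname{Var}_z(\ell_{1-z})$. Independence of the arms and the Cauchy–Schwarz inequality give

$$
bpq\,ER^2\le\frac{(x_1y_0+x_0y_1)^2}{b}\le\frac{(qx_1^2+px_0^2)(qy_1^2+py_0^2)}{bpq}=\frac{\|g\|^2_{\rm hid}\,\omega\Delta}{bpq}.
$$

Therefore

$$
E\Big\{L^{\rm hid}(g)-\frac{\sqrt{bpq}}{\omega}H\Big\}^2\le\frac{\Delta\operatorname{osc}(g)^2}{4bpq}, \tag{5}
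$$

and conditioning on $\mathcal G$ completes the proof. ∎

### 3.3 The cross-fitted estimator

Form $K\ge2$ folds by dividing each cell at random into equal parts. Put $b=n/K$ and $\rho=1-1/K$. With superscripts $c$ and $u$ for the coded and uncoded cells of fold $k$, its estimate is

$$
\hat\tau_k(f)=(\hat P_1^c-\hat P_0^c)\{Y-(1-h)f\}+(1-h)(\hat P_1^u-\hat P_0^u)f. \tag{6}
$$

The estimator of Mozer and Miratrix, with folds balanced by arm, is $\hat\tau_{ma}=K^{-1}\sum_k\hat\tau_k(\hat f_k)$, where $\hat f_k$ is trained outside fold $k$.

#### 3.3.1 Unbiasedness

Let $L_k$ and $L_k^u$ denote $L$ on the coded and uncoded blocks of fold $k$. Then

$$
U_k(f):=\sqrt{bpq}\,\{\hat\tau_k(f)-\tau\}=L_k\{Y-(1-h)f\}+\sqrt{h(1-h)}\,L^u_k(f). \tag{7}
$$

For fixed $f$ this has mean zero and variance $\sigma^2(f)$. Since $\hat f_k$ is independent of fold $k$, we recover the known fact that $\hat\tau_{ma}$ is unbiased.

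#### 3.3.2 Variance

Define $c_K=(K-1)\{(K-2)/(K-1)\}^{K-2}$, so that $c_2=1$ and $c_5=27/16$.

**Theorem 1.**

*(a) For every blind learner, every $n$ and every $K$,*
$$\big|npq\operatorname{Var}(\hat\tau_{ma})-v\big|\le\tfrac32(K-1)(1-h)^2\Delta.$$
*In particular, the conjectured formula is exact when $P_1=P_0$.*

*(b) For every sequence of blind learners,*
$$\big|npq\operatorname{Var}(\hat\tau_{ma})-v\big|\le c_K(1-h)^2\Theta+o(1).$$

*(c) Take any sequence of trials in which $X$ has no atoms and $\liminf\Delta>0$. For each $\epsilon>0$ there are blind learners with $\liminf\Theta>0$ and*
$$npq\operatorname{Var}(\hat\tau_{ma})-v\ge(c_K-\epsilon)(1-h)^2\Theta+o(1).$$

*Proof of (a).* Fix any nonrandom bounded $f_*$. By (7), $U_1(\hat f_1)$ is the sum of three terms: $L_1\{Y-(1-h)f_*\}$, an uncoded term, and $-(1-h)L_1(\hat f_1-f_*)$.

Each corresponding term of $U_2(\hat f_2)$ has mean zero given the data outside fold 2, so it is uncorrelated with the first of these. It is also uncorrelated with the second, because it does not involve the uncoded records of fold 1. By symmetry only the third terms contribute, and

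$$
npq\operatorname{Var}(\hat\tau_{ma})=v+(K-1)(1-h)^2E\big[L_1(\hat f_1-f_*)L_2(\hat f_2-f_*)\big]. \tag{8}
$$

Take $f_*=0$, and condition on the pools of all coded folds and on the learner's randomness. This fixes both predictors and leaves the folds independent. By Cauchy–Schwarz, the expectation in (8) is bounded in absolute value by the second moment of the conditional mean of $L_1(\hat f_1)$.

That conditional mean is $L_1^{\rm vis}(\hat f_1)$ plus the conditional mean of the hidden part, and these are orthogonal. As $\hat f_1$ is independent of fold 1, Lemma 1 bounds the second moment by $\Delta+\Delta/(4bpq)$. Finally, $bpq\ge1/2$ because $bp$ and $bq$ are positive integers. ∎

Appendix A proves (b) and (c).

#### 3.3.3 Coverage

Let $\widehat V$ be the plug-in version of (1), with out-of-fold residuals centered within each fold and arm. Consider two conditions:

- **(C1)** $\Delta\to0$.
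- **(C2)** $\Theta\to0$, and $\sigma^2(\hat f)-v\to0$ in probability.

The first places no restriction on the learner. The second is implied by the usual assumption $E\|\hat f-\bar f\|^2\to0$.

**Theorem 2.** *Under either (C1) or (C2),*
$$(\hat\tau_{ma}-\tau)/\widehat V^{1/2}\Rightarrow N(0,1).$$
*Conversely, if $X$ has no atoms and $\Delta\not\to0$, this convergence fails for some sequence of blind learners.*

Appendix B gives the proof. Centering within folds can only reduce $\widehat V$, so under either condition the original interval of Mozer and Miratrix has at least nominal asymptotic coverage.

### 3.4 Our proposed test

A treatment may change the text substantially while leaving the average score alone. We therefore want a test of $\tau=\tau_0$ whose level does not depend on $\Delta$.

Choose $K$ and $\lambda\in(0,1)$, and now put $\rho=\lambda(1-1/K)$. A *core* of a fold is a subset containing a fraction $\lambda$ of each of its four cells. Begin with uniformly random cores. Divide the real line into $J=\lceil n^{1/4}\rceil$ intervals of equal standard normal probability. For $k=1,\dots,K$ in turn, do the following.

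**Step 1.** Train $f_k$ on the pooled coded records in the current cores of the other folds.

**Step 2.** On the whole of fold $k$, compute $W_k=\{\hat\tau_k(f_k)-\tau_0\}/\widehat{se}_k$. The estimate (6) is a sum of four cell means, and $\widehat{se}_k^2$ is the sum of their sample variances divided by their cell sizes. Ratios with a zero denominator are set to zero.

**Step 3.** Pick one of the $J$ intervals uniformly at random. Redraw the core of fold $k$ uniformly among the cores $A$ for which
$$W_{k,A}=\sqrt\lambda\,\{\hat\tau_A(f_k)-\tau_0\}/\widehat{se}_k$$
lies in that interval, where $\hat\tau_A$ is (6) computed on $A$. Keep the old core if there is none.

Reject in favor of $\tau>\tau_0$ when $K^{-1/2}\sum_kW_k>z_{1-\alpha}$.

Step 3 replaces the core's own $t$-statistic by a fresh normal draw. Under the null, the redrawn core behaves like a new sample that is independent of $W_k$, so later models can use it freely.

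**Theorem 3.**

*(a) If $\tau=\tau_0$, then $(W_1,\dots,W_K)\Rightarrow N(0,I_K)$ for every sequence of trials and learners. The test therefore has asymptotic level $\alpha$, uniformly.*

*(b) Suppose $\sqrt{npq}\,(\tau-\tau_0)\to t\in[0,\infty)$ and $\sigma^2(\hat f)\to v_\infty$ in probability. If $\Theta\to0$, and in particular if $\Delta\to0$, the power tends to*
$$\Phi\big(t/\sqrt{v_\infty}-z_{1-\alpha}\big).$$
*If $\Delta\to0$ and we assume only $\sigma^2(\hat f)\le v_\infty+o_P(1)$, this expression is an asymptotic lower bound on the power.*

This is the power predicted by (1). The assumption on $\sigma^2(\hat f)$ specifies the learner's out-of-sample accuracy, as any power calculation must. It does not require the fitted functions to converge. Appendix C gives the proof.

## 4 Worst-case experiments

Theorem 1(c) leaves open whether a different estimator could restore (1) when the arms are distinguishable. To answer this, fix $\rho\in(0,1)$ and define

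$$
\kappa=\max_{j\ge1}\ \rho^{\,j}\{1+(1-h)j\},
$$

where $j$ ranges over the integers.

Train on a block of $m=\rho n$ coded records, and evaluate (6) on the remaining coded records and all uncoded ones. Let $\bar\tau$ be the average over all such blocks and over the learner's randomness. This is unbiased, and is a subsampling Rao–Blackwell estimator in the sense of Sanguiao Sande and Zhang (2021). For $\rho=1-1/K$ it is the average of $\hat\tau_{ma}$ over all partitions.

**Theorem 4.**

*(a) For every sequence of blind learners,*
$$npq\operatorname{Var}(\bar\tau)\le v+(1-h)(\kappa-1)\Theta+o(1).$$

*(b) Fix $\delta\in(0,1]$ and $\epsilon\in(0,\kappa)$. There are constants $c_0,v_\infty,\Theta_\infty>0$, a sequence of blind learners, and, for each real $t$, sets $\mathcal C_n(t)$ of trials with $\tau=t/\sqrt{npq}$, with the following properties. Uniformly over $\mathcal C_n(t)$, we have $\Delta\to\delta$, $\Theta\to\Theta_\infty$, and $\sigma^2(\hat f)\to v_\infty$ in probability. With*
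$$v_*=v_\infty+(1-h)(\kappa-1-\epsilon)\Theta_\infty,$$
*every sequence of estimators $\tilde\tau$ satisfies*
$$\sup_t\ \limsup_n\ \sup_{\mathcal C_n(t)}\ npq\,E(\tilde\tau-\tau)^2\ge v_*.$$
*For each $t>0$, every test of size at most $\alpha+o(1)$ on $\mathcal C_n(0)$ has power at most $\Phi(t/\sqrt{v_*}-z_{1-\alpha})+o(1)$ somewhere in $\mathcal C_n(t)$.*

Appendix D gives the proof. The coefficient of $\Theta$ in (a) is thus optimal among all estimators, biased or not. For five-fold training, $\kappa>1$ whenever $h<3/4$. In that case no valid test can guarantee the power predicted by (1) at any fixed positive value of $\Delta$.

*Remark.* Suppose $p=1/2$ and $|r|\le r_0$. Then $\ell_0\ell_1=1-r^2$, so $\|g\|^2_{\rm hid}\ge(1-r_0^2)\|g\|^2$ and $\|g\|_{\rm vis}^2\le r_0^2\|g\|^2$. Inequality (10) of Appendix D and Bernoulli's inequality then give $npq\operatorname{Var}(\bar\tau)\le v+o(1)$ whenever $\rho\{1+(1-h)r_0^2\}\le1$. For five folds it suffices that $1/3\le dP_1/dP_0\le3$.

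## 5 Application to the design of a field trial

We evaluate the asymptotic bounds at the planning values used for MORE: $K=5$, $h=1/3$ and an out-of-sample $R^2$ of 0.62. We round $p$ to $1/2$ and use units in which the score has variance one. Then $v=0.587$, $\kappa=1.536$, and $\Theta\le E\|Y-\hat f\|^2=0.38$.

| What is known about the arms | Excess variance, one partition | Excess variance, all partitions |
|---|---|---|
| Nothing, or separate models are fitted | at most 49% | at most 24% |
| The learner is blind and $0.4\le\pi\le0.6$ | at most 2% | none |

The entries are upper bounds relative to (1), valid for every learner with that accuracy. The condition in the second row is illustrative and has not been checked against the MORE essays.

## 6 Discussion

For a blind learner, the accuracy of formula (1) is controlled by how much a single document reveals about its arm. When that amount is small, no assumption about the convergence of the learner is needed.

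Our results have limits. They use a superpopulation, bounded scores and equal coding fractions in the two arms. The proposed test is randomized, its guarantees are asymptotic, and we have not studied its behavior by simulation. The learners in our lower bounds are artificial. Finally, when $\Theta$ does not vanish, Theorem 4 identifies the optimal variance and bounds the attainable power, but we have not constructed a test that meets that power bound.

We close with three recommendations.

**Choosing the model.** When a pooled model predicts about as well as separate models, withhold the treatment labels. Separate models set $\Delta=1$ and give up the protection of Theorem 1(a).

**Allocating the coding effort.** Code the same fraction of each arm. This gives the predictions equal weights in the two arms in (6), which the cancellation in (2) requires.

**Reporting results.** Average over partitions for point estimation. The test of Section 3.4 is available when neither convergence of the learner nor closeness of the arms is credible.

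## Appendix A. Proof of Theorem 1(b) and (c)

Call a block of the smallest possible size a *group*. Every block is a union of i.i.d. groups. Let $f^\circ$ be the fit averaged over the learner's randomness. Its Hoeffding decomposition is $f^\circ-\bar f=\sum_{S\ne\emptyset}g_S$, where $S$ ranges over sets of training groups. Put

$$
a_j=\sum_{|S|=j}E\|g_S\|^2,\qquad\theta_j=\sum_{|S|=j}E\|g_S\|^2_{\rm vis}.
$$

By orthogonality and Jensen's inequality, $\sum_j\theta_j\le\Theta$ and $\sum_j(a_j-\theta_j)\le E\|\hat f-\bar f\|_{\rm hid}^2$.

**Lemma 2.** *Let $C,I,I'$ be disjoint blocks with $|I|=|I'|=m-|C|$ and $|I|/m\to\gamma\in(0,1]$. Let $g$ and $g'$ be $f^\circ-\bar f$ trained on $C\cup I'$ and $C\cup I$, respectively. Then, with $0^0=1$,*
$$\big|E[L_I(g)L_{I'}(g')]\big|\le\sum_{j\ge1}\theta_j\,j\gamma(1-\gamma)^{j-1}+o(1).$$

*Proof.* The function $g$ is independent of $I$, and $L_{I'}(g')$ depends on $I$ only through its pool. By Lemma 1 we may replace $L_I$ by $L_I^{\rm vis}$ at a cost of $O(n^{-1/2})$. The same argument then replaces $L_{I'}$ by $L_{I'}^{\rm vis}$.

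Given everything outside $I'$, the variable $L_{I'}^{\rm vis}(g')$ is a sum of centered terms, one for each group of $I'$. Hence only those components $g_S$ with exactly one group in $I'$ contribute. The same holds for $g'$ and $I$. Cauchy–Schwarz now gives the bound $\sum_j\theta_j\pi_j$, where $\pi_j$ is the probability that a uniform set of $j$ training groups has exactly one member in $I'$.

For fixed $j$, $\pi_j\to j\gamma(1-\gamma)^{j-1}$. The hypergeometric formula also gives $\pi_j\le j(1-\gamma/2)^{j-1}$ for all $j$ once $n$ is large. So the convergence is uniform in $j$. ∎

*Proof of (b).* Take $f_*=\bar f$ in (8). The two fits use independent randomness, so each can be replaced by its average $f^\circ$. Apply Lemma 2 with $\gamma=1/(K-1)$. The maximum of $j(1-\gamma)^{j-1}$ is attained at $j=K-1$ and equals $c_K$. ∎

*Proof of (c).* By Lyapunov's convexity theorem, any finite collection of integrable functions on a nonatomic space is orthogonal to some function with values $\pm1$. Apply this to the conditional expectations given $X$ of $\ell_0\ell_1$, $\ell_zr$, $\ell_z$ and $\ell_zY$. We obtain $\psi(X)\in\{-1,1\}$ with

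$$
P(\ell_0\ell_1\psi)=P_z(r\psi)=P_z\psi=P_z(Y\psi)=0,\qquad z=0,1.
$$

Then $\|\psi\|_{\rm vis}^2=\Delta$. The variables $G_k=L_k^{\rm vis}(\psi)/\sqrt\Delta$ are independent standardized sums of uniformly bounded terms, so they are asymptotically standard normal. The variable $G_{-k}=(K-1)^{-1/2}\sum_{l\ne k}G_l$ is a function of the training pool.

For an almost everywhere continuous $\chi$ with values in $[-1,1]$, use the blind learner

$$
\hat f_k(x)=\tfrac12+\tfrac12\chi(G_{-k})\psi(x).
$$

It has $\Theta=(\Delta/4)\operatorname{Var}\chi(G_{-1})$. Take $f_*=1/2$. By the first step of Lemma 2, the expectation in (8) is
$$(\Delta/4)\,E[G_1G_2\chi(G_{-1})\chi(G_{-2})]+o(1).$$

For Gaussian $G_k$ and polynomial $\chi$, two integrations by parts turn the last expectation into $\gamma E[\chi'(G_{-1})\chi'(G_{-2})]$, where $\gamma=1/(K-1)$. The two arguments have correlation $1-\gamma$. In terms of the normalized Hermite coefficients $\chi_j$, the expectation therefore equals

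$$
\sum_{j\ge1}\chi_j^2\,j\gamma(1-\gamma)^{j-1}.
$$

This formula extends to all square-integrable $\chi$ by continuity. Take $\chi$ to be the Hermite polynomial of degree $K-1$, clipped at a high level and rescaled into $[-1,1]$. The sum, divided by $\operatorname{Var}\chi$, is then arbitrarily close to $c_K/(K-1)$. ∎

## Appendix B. Proof of Theorem 2

The next lemma is a relative of Hájek's (1964) limit theorem for rejective sampling. We prove it with an exchange argument in the style of Stein (1986).

**Lemma 3.** *For each $T<\infty$, uniformly over the laws $P_z$ and over $|g|\le1$,*
$$E\sup_{|t|\le T}\Big|E\{e^{itL^{\rm hid}(g)}\mid\mathcal G\}-e^{-t^2\|g\|^2_{\rm hid}/2}\Big|\to0\quad\text{as }b\to\infty.$$

*Proof.* Write $A=L^{\rm hid}(g)$ and $s^2=\|g\|_{\rm hid}^2\le\omega$. If $\omega<b^{-1/4}$, the claim follows from $EA^2\to0$.

Otherwise let $F$ be complex and $\mathcal G$-measurable with $|F|\le1$, and put $u(t)=E[Fe^{itA}]$. An exchange leaves the visible part unchanged, so $A-A^{ij}=\{g(O_i)-g(O_j)\}/\sqrt{bpq}$. Using (5), then (4) and a Taylor expansion,

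$$
u'(t)=\frac{i\sqrt{bpq}}{\omega}E[FHe^{itA}]+O(b^{-1/2})=-\frac t\omega E[FQe^{itA}]+O(b^{-1/4}).
$$

Here $Q$ is the average of $\tfrac12\ell_0(O_i)\ell_1(O_j)\{g(O_i)-g(O_j)\}^2$ over treated–control pairs. This bounded two-sample U-statistic has mean $\omega s^2$ and variance $O(1/b)$.

Hence $u'(t)=-ts^2u(t)+O(b^{-1/4})$, which gives $u(t)=e^{-t^2s^2/2}EF+o(1)$. Taking the supremum over $F$ proves convergence in $L^1$ for each $t$. The conditional characteristic function has Lipschitz constant $E(|A|\mid\mathcal G)$, whose mean is at most one. A finite grid therefore gives the supremum over $t$. ∎

Divide the coded part of each fold, in advance, into one or two blocks of fixed proportions. Let $\mathcal F_k$ be generated by the pools of all these blocks, all auxiliary randomness, and all data in folds $1,\dots,k-1$.

**Lemma 4.** *Suppose $f_k$ is $\mathcal F_k$-measurable. Suppose also that the law of $(f_k,\text{fold }k)$ is contiguous to the law under which $f_k$ is a copy of $\hat f$ independent of the fold. Then $\sum_kw_kU_k(f_k)\Rightarrow N(0,1)$ in either of these cases:*

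1. *(C1) holds, $w_k$ is $\mathcal F_k$-measurable, and $\sum_kw_k^2\sigma^2(f_k)=1$.*
2. *(C2) holds and $w_k=(Kv)^{-1/2}$.*

*Proof.* Let $A_k(f)=U_k(f)-L_k^{\rm vis}\{Y-(1-h)f\}$. For fixed $f$ its variance is
$$s^2(f)=\sigma^2(f)-\|Y-(1-h)f\|_{\rm vis}^2.$$
Apply Lemma 3 to the coded blocks and the central limit theorem to the uncoded cells. The characteristic function of $A_k(f)$ given the pools is then $e^{-t^2s^2(f)/2}+o_P(1)$, uniformly over bounded $t$ and along any nonrandom sequence $f$. By contiguity the same approximation holds when $f_k$ is substituted for $f$.

Given $\mathcal F_k$, the predictor $f_k$ is fixed and fold $k$ has its conditional law given its own pools. Also, $A_k(f_k)$ is $\mathcal F_{k+1}$-measurable. Successive conditioning gives

$$
E\Big[F\prod_k\exp\{it_kA_k(f_k)+t_k^2s^2(f_k)/2\}\Big]=EF+o(1) \tag{9}
$$

for bounded $\mathcal F_k$-measurable $t_k$ and bounded $\mathcal F_1$-measurable $F$.

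In case 1, the visible term has second moment at most $4\Delta$ under independence, so it is $o_P(1)$ by contiguity. Also $s^2(f_k)=\sigma^2(f_k)+o(1)$. The weights are bounded because $\sigma^2(f)\ge hc_0$. Take $F=1$ and $t_k=tw_k$ in (9).

In case 2, let $B_k=L_k^{\rm vis}\{Y-(1-h)\bar f\}$, with variance $v_0$. Since $\Theta\to0$, contiguity gives $U_k(f_k)=B_k+A_k(f_k)+o_P(1)$ and $s^2(f_k)=v-v_0+o_P(1)$. The $B_k$ are independent, $\mathcal F_1$-measurable, normalized sums of bounded terms. Take $t_k=tw_k$ and $F=\exp(i\sum_kt_kB_k)$, for which $EF=e^{-t^2v_0/(2v)}+o(1)$. ∎

*Proof of Theorem 2.* The predictors $\hat f_k$ are all $\mathcal F_1$-measurable, and each is independent of its own fold. Put $\bar\sigma^2=K^{-1}\sum_k\sigma^2(\hat f_k)$. Chebyshev's inequality within each fold gives $npq\,\widehat V=\bar\sigma^2+o_P(1)$. Apply Lemma 4, with $w_k=(K\bar\sigma^2)^{-1/2}$ under (C1).

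For the converse, pass to a subsequence on which $\Delta$ is bounded away from zero. Use the learner of Theorem 1(c) with $\chi(x)=1$ for $x\ge0$ and $\chi(x)=-1$ otherwise. Then $\|Y-\hat f\|^2=\|Y\|^2+1/4$ is constant, so $npq\,\widehat V=v+o_P(1)$.

Since $\chi_1\neq0$, the variance of $\sqrt{npq/v}\,(\hat\tau_{ma}-\tau)$ has lower limit greater than one. Its fourth moments are bounded by (7). It therefore cannot converge to $N(0,1)$. ∎

## Appendix C. Proof of Theorem 3

Consider one fold and a nonrandom predictor $f$, and drop the index $k$. Let $\mathbb P$ be the law of the fold with a uniformly random core. Let $\mathbb Q$ be its law with the core drawn in Step 3.

**Lemma 5.** *If $\sqrt n(\tau-\tau_0)$ is bounded, then $\mathbb Q$ is contiguous to $\mathbb P$. If $\tau=\tau_0$, then for any function $F$ of the core's records with $|F|\le1$,*
$$E_{\mathbb Q}[Fe^{itW}]=e^{-t^2/2}E_{\mathbb P}F+o(1).$$
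*Both $f$ and $F$ may depend on $n$, so these statements are uniform in them.*

*Proof.* Under $\mathbb P$, given the fold, $W_A$ has mean $\sqrt\lambda W$ and variance $1-\lambda$ whenever $\widehat{se}>0$. Its random part is a sum of four independent sample means.

We use the bound of Höglund (1978). When a fixed fraction $\lambda$ of numbers $x_i$ is sampled without replacement, the Kolmogorov distance between the standardized mean and $N(0,1)$ is at most
$$C_\lambda\sum_i|x_i-\bar x|^3\Big/\Big\{\sum_i(x_i-\bar x)^2\Big\}^{3/2}.$$
This is $O(n^{-1/3})$ for cells whose sample standard deviation is at least $n^{-1/6}$.

With probability tending to one, $n\,\widehat{se}^2$ is bounded away from zero. The other cells then contribute variance $O(n^{-1/3})$. A second-order expansion of $\Phi$ shows that they change the distribution function by the same order. Thus the conditional law of $W_A$ is within $O(n^{-1/3})=o(1/J)$ of $N(\sqrt\lambda W,1-\lambda)$ in Kolmogorov distance.

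Apart from the mass on which Step 3 finds no core, $\mathbb Q$ has density
$$G=\{J\,\mathbb P(W_{A'}\in\mathcal I\mid\text{fold})\}^{-1}$$
with respect to $\mathbb P$. Here $A'$ is a uniform core, and the expression is evaluated at the interval $\mathcal I$ containing $W_A$. Intervals meeting a fixed compact set have length $O(1/J)$. Writing $\phi$ and $\phi_*$ for the $N(0,1)$ and $N(0,1-\lambda)$ densities, we obtain $G=\Lambda(W,W_A)+o_{\mathbb P}(1)$, where

$$
\Lambda(w,a)=\frac{\phi(a)}{\phi_*(a-\sqrt\lambda w)}=\frac{\phi(w)}{\phi_*(w-\sqrt\lambda a)}.
$$

Along any subsequence on which the noncentrality converges, $(W,W_A)$ has a normal limit $(w,a)$ with $a\mid w\sim N(\sqrt\lambda w,1-\lambda)$. The first expression for $\Lambda$ shows that the limit of $G$ has mean one. Since $G\ge0$ and $E_{\mathbb P}G\le1$, it follows that $E_{\mathbb P}G\to1$ and that $G$ is uniformly integrable. This proves contiguity.

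Now let $\tau=\tau_0$. Let $\xi$ and $\xi'$ be the errors of the estimates on the core and its complement, each divided by its true standard error. Under $\mathbb P$, $\xi'$ is independent of the core and asymptotically standard normal. Moreover,
$$(W,W_A)=(\sqrt\lambda\,\xi+\sqrt{1-\lambda}\,\xi',\ \xi)+o_{\mathbb P}(1).$$
Replace $G$ by $\min(\Lambda,M)$, at a cost of at most $\epsilon_M+o(1)$, where $\epsilon_M=E\{\Lambda(w,a)-M\}_+$. Condition on the core and use the second expression for $\Lambda$. The expectation becomes

$$
E_{\mathbb P}\Big[F\int e^{itw}\min\{\phi(w),M\phi_*(w-\sqrt\lambda\,\xi)\}\,dw\Big]+o(1).
$$

This is within $\epsilon_M+o(1)$ of $e^{-t^2/2}E_{\mathbb P}F$. Let $M\to\infty$. ∎

*Proof of Theorem 3.* Let the state $\mathcal S_k$ consist of the redrawn cores of folds $1,\dots,k$ and the whole of the remaining folds, with their initial cores. Let $\mathbb P_k$ be the law under which all cells of this state are independent i.i.d. samples. The initial state has law $\mathbb P_0$, and round $k$ uses only $\mathcal S_{k-1}$ and fresh randomness.

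For (a), let $F_k(\mathcal S_k)$ be the expected value of $\exp(i\sum_{l>k}t_lW_l)$ when the procedure is continued from $\mathcal S_k$. Start round $k$ from $\mathbb P_{k-1}$, and condition on $f_k$ and the other folds. Lemma 5 gives

$$
E_{\mathbb P_{k-1}}F_{k-1}=e^{-t_k^2/2}E_{\mathbb P_k}F_k+o(1).
$$

Since $F_K=1$, iteration proves (a).

For (b), the uniform contiguity in Lemma 5 shows that round $k$ carries $\mathbb P_{k-1}$ to a law contiguous to $\mathbb P_k$. Applying a common Markov kernel preserves contiguity. By induction, the actual law of $\mathcal S_k$ is contiguous to $\mathbb P_k$.

Divide each coded fold into its initial core and the remainder. Then $f_k$ is $\mathcal F_k$-measurable, because folds $k,\dots,K$ have so far been used only through their pools. Lemma 4 therefore applies. Contiguity also gives $bpq\,\widehat{se}_k^2=\sigma^2(f_k)+o_P(1)$, so

$$
\frac1{\sqrt K}\sum_kW_k=\frac1{\sqrt K}\sum_k\frac{U_k(f_k)}{\sigma(f_k)}+\frac tK\sum_k\frac1{\sigma(f_k)}+o_P(1).
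$$

The first term on the right tends to $N(0,1)$ under either set of assumptions. By contiguity, the second equals $t/\sqrt{v_\infty}+o_P(1)$ under the first set and is at least this under the second. ∎

## Appendix D. Proof of Theorem 4

### D.1 The upper bound

It suffices to average over training sets made of whole groups. The estimator $\bar\tau$ is the conditional expectation of that average given the unordered cells, so its variance is no larger.

Write $g=f^\circ-\bar f$. After scaling by $\sqrt{npq}$, the error is the sum of the error for the fixed predictor $\bar f$, which has variance $\sigma^2(\bar f)$, and the average over training sets of

$$
-\frac{1-h}{\sqrt{1-\rho}}\,L_{\rm out}(g)+\sqrt{h(1-h)}\,L^u(g).
$$

Here $L_{\rm out}$ uses the held-out coded records and $L^u$ uses all uncoded records. This expression has mean zero given the training set. It also has mean zero given all the other records. It is thus uncorrelated with the fixed-predictor error, which is a sum of functions of single records.

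The variance of the average is the expected product for two independently chosen training sets. Call these $C\cup I'$ and $C\cup I$, with fits $g$ and $g'$, and let $B$ be the block held out by both. In probability,
$$|C|/m\to\rho,\qquad |I|/n\to\rho(1-\rho),\qquad |B|/n\to(1-\rho)^2.$$
All the conditional moments below are bounded, so we may use these limits.

The Hoeffding decomposition gives $E\langle g,g'\rangle=\sum_j\rho^ja_j+o(1)$, where the inner product corresponds to $\|\cdot\|$. This is the contribution of the two uncoded terms, before the factor $h(1-h)$. Products in which $B$ or the uncoded block appears in only one factor have mean zero. Lemma 2 with $\gamma=1-\rho$ therefore gives

$$
E[L_{\rm out}(g)L_{\rm out'}(g')]\le(1-\rho)\sum_j\rho^ja_j+\rho\sum_j\theta_j\,j(1-\rho)\rho^{j-1}+o(1).
$$

Collecting terms,

$$
npq\operatorname{Var}(\bar\tau)\le\sigma^2(\bar f)+(1-h)\sum_{j\ge1}\rho^j\{a_j+(1-h)j\theta_j\}+o(1). \tag{10}
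$$

The sum is at most $E\|\hat f-\bar f\|_{\rm hid}^2+\kappa\Theta$. Since $v=\sigma^2(\bar f)+(1-h)(E\|\hat f-\bar f\|_{\rm hid}^2+\Theta)$, part (a) follows. ∎

### D.2 The lower bound

**Construction.** Fix an integer $j$ attaining $\kappa$, and constants $s,M>0$. Write $[x]$ for $x$ clipped to $[-M,M]$. We let scores range over $[-M-1,M+1]$. Rescaling to $[0,1]$ multiplies all variances by a common factor and $t$ by its square root.

The two arms are built independently from disjoint sets of $D$ *types*, labeled by positive integers. In arm $z$, with parameters $(\eta,\nu)=(\eta_z,\nu_z)$, draw independent variables

$$
\beta_l\sim N(0,s^2),\qquad \zeta_B\sim N\big(0,(\delta n_z)^j/j!\big)
$$

for each type $l$ and each set $B$ of $j+1$ types. Put $y_l=\eta+\beta_l$. For each set $A$ of $j$ types and each $l\notin A$, define the *hint*
$$w_{A,l}=\beta_l-\zeta_{A\cup\{l\}}.$$

Distribute this hint among the members of $A$ by additive secret sharing (compare Shamir, 1979). The $j$ shares are uniform on $[0,1)$ subject to summing to $\Phi(w_{A,l})$ modulo one. All $j$ shares together reveal the hint, and any fewer are independent of it.

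Let $\iota$ be a Borel injection from a Euclidean space into $[0,1)$. Give type $l$ the score

$$
Y_l=\frac{\lfloor D[y_l]\rfloor+\iota(y_l,\ \text{shares held by }l)}{D}.
$$

This is within $1/D$ of $[y_l]$, and observing it is equivalent to observing $y_l$ and those shares.

A record is blank, with $X=Y=0$, with probability $1-\delta$. Otherwise it is $(l,Y_l)$, with $l$ chosen with probability proportional to $\exp(\nu\beta_l/s^2)$.

The learner predicts zero for blanks. For type $l$, it predicts the clipped average of $w_{A,l}$ over the sets $A\not\ni l$ of $j$ training types from the same type set, or zero if there are none. This rule is blind and does not depend on the latent variables or parameters.

We take $\eta,\nu=O(n^{-1/2})$. We let $D$ grow so quickly that each approximation below which becomes exact as $D\to\infty$, for fixed $n$, has error $o(1/N)$ with probability tending to one.

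**The learner's accuracy.** Two independent training sets each contain $\rho\delta n_z\{1+o_P(1)\}$ nonblank records from arm $z$. With probability tending to one, all their types are distinct. For every other type, the two averages of hints are $\beta_l-\xi_l$ and $\beta_l-\xi'_l$. The errors are independent centered normals, also across $l$, with variances tending to $\rho^{-j}$.

The arms share only blank records, on which all predictions vanish. Hence $\Delta=\delta$ and the hidden seminorm of every predictor is zero. The law of large numbers over types gives $\sigma^2(\hat f)\to v_\infty$ and $\Theta\to\Theta_\infty$ in probability, where

$$
v_\infty=\delta\big\{hE[\beta]^2+(1-h)E([\beta]-[\beta-\xi])^2\big\},\qquad
\Theta_\infty=\tfrac\delta2E([\beta-\xi]-[\beta-\xi'])^2.
$$

Here $\beta\sim N(0,s^2)$ and $\xi,\xi'\sim N(0,\rho^{-j})$ are independent. Similarly $\|Y\|^2\to\delta E[\beta]^2>0$.

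Put $\mu_z=\eta_z+\nu_z$ and $d=\Pr(|\beta|<M)$. The mean of a clipped $N(\mu,s^2)$ variable is odd and smooth in $\mu$, with derivative $d$ at zero. Therefore
$$\tau=\delta d(\mu_1-\mu_0)+o_P(1/N).$$

**The information in the data.** Average over the latent variables. As $D\to\infty$, the normalizer $D^{-1}\sum_l\exp(\nu\beta_l/s^2)$ tends to $\exp\{\nu^2/(2s^2)\}$. Comparing densities shows that the joint law is within $o(1)$ in total variation of the following one. The sampled types are uniform and distinct, their $\beta_l$ are independent $N(\nu,s^2)$, and all other latent variables keep their original laws.

Condition on the numbers $n'$ and $u'$ of coded and uncoded nonblank records in the arm. Their law does not involve the parameters. Type names, incomplete sets of shares, and hints about unsampled types carry no information. What remains is equivalent to three independent collections:

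- For each coded type, $y_l\sim N(\eta+\nu,s^2)$.
- For each set $B=A\cup\{l\}$ of $j+1$ coded types, $y_l-w_{A,l}=\eta+\zeta_B$.
- For each uncoded sampled type, its $\binom{n'}j$ hints, whose average is sufficient.

The three overall averages are sufficient and normal. Their means are $\eta+\nu$, $\eta$ and $\nu$. Up to factors $1+o_P(1)$, their variances are $s^2/n'$, $(j+1)/n'$ and $(s^2+1)/u'$.

The generalized least squares variance for $\mu_z$ is consequently asymptotic to $v_s/(\delta n_z)$, where

$$
v_s=\left\{\frac1{s^2}+\frac1{j+1+(s^2+1)h/(1-h)}\right\}^{-1}
=hs^2+(1-h)\{1+(1-h)j\}+O(s^{-2}).
$$

For $t=\sqrt{npq}\,\delta d(\mu_1-\mu_0)$, the corresponding limiting variance is $v'=\delta d^2v_s$. Restrict the four parameters to the line through zero that is least favorable for $t$ under the limiting covariance matrix. The experiment then reduces, up to $o(1)$ in total variation for each $t$, to one observation from $N(t,v')$.

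**Conclusion.** We can make $\tau$ exactly $t/\sqrt{npq}$ by mixing into the treated arm, with probability $o(1/N)$, a record with $X=0$ and score $\pm(M+1)$. This changes the law of the data and all the quantities above by $o(1)$.

By Markov's inequality, there is a set of latent values with probability tending to one on which all the stated limits hold uniformly. Let $\mathcal C_n(t)$ be the resulting set of trials.

In the experiment $N(t,v')$, the Neyman–Pearson lemma bounds the power at level $\alpha$ by $\Phi(t/\sqrt{v'}-z_{1-\alpha})$. The minimax squared error is $v'$. It can be approached using finitely many values of $t$ and a truncated loss (van der Vaart, 1998, Chapter 8). Both bounds therefore transfer under total variation approximation, and then from the mixtures to the worst cases in $\mathcal C_n(t)$.

Finally, as $M\to\infty$,
$$v'\to\delta v_s,\qquad v_\infty\to\delta\{hs^2+(1-h)\rho^{-j}\},\qquad\Theta_\infty\to\delta\rho^{-j}.$$
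Thus $(v'-v_\infty)/\Theta_\infty\to(1-h)(\kappa-1)+O(s^{-2})$. Choosing $s$ large and then $M$ large gives $v'\ge v_*$. ∎
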